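\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mW}{\mathrm{W}}
\newcommand{\mX}{\mathrm{X}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf\LARGE Exact zero transmission in non symmetric\\[6pt] waveguides via an exponential weight}\\[14pt]
(Claude. Autonomous unpublished manuscript)
\end{center}
\vspace{0.3cm}

\noindent\textbf{Abstract.}
We consider an acoustic waveguide in monomode regime which supports a trapped mode at a frequency where the transmission coefficient $T$ is not zero. Chesnel and Nazarov proved that after a small non degenerate deformation of the walls, $T$ vanishes at a nearby real frequency, even if the geometry has no symmetry. We give a short self-contained proof of this theorem, with no asymptotic analysis of the scattering matrix. In a space with weight $e^{\delta x}$, the embedded eigenvalue becomes an isolated simple eigenvalue of a real operator. It therefore persists and stays real under perturbation, and its eigenfunction is the completely reflected wave. The method also shows that the zero is locally unique and depends analytically on the amplitude of the deformation.\\

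\noindent\textbf{Key words.} Waveguides, Fano resonance, zero transmission, trapped modes, weighted spaces.

\section{Introduction}

An eigenvalue embedded in the continuous spectrum of a waveguide is unstable. A small change of the geometry usually moves it off the real axis as a complex resonance \cite{AsPV00}, and the scattering coefficients then vary sharply at nearby real frequencies. This is an instance of the Fano resonance \cite{Fano61}. In presence of a mirror symmetry, the transmission coefficient $T$ was shown to vanish exactly during this variation in \cite{ShTu12} for gratings and in \cite{ChNa18} for waveguides. Lee \cite{Lee99} argued on physical grounds that time reversal invariance alone makes transmission zeros generic. The rigorous result without symmetry is due to Chesnel and Nazarov \cite[Theorem 5.1]{ChNa20}. Their proof has three stages. It starts from an asymptotic expansion of the scattering matrix with error estimates, obtained in \cite{ChNa18} by means of the augmented scattering matrix. An algebraic identity then shows that the leading term of $T$ describes a circle through the origin. Lastly, a study of the phase of $T$, based on unitarity, transfers the zero from the leading term to $T$ itself.\\

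The aim of this note is to replace these three stages by one application of the implicit function theorem. We look for \emph{real} fields which decay as $x\to+\infty$ and are allowed to grow slowly as $x\to-\infty$. The trapped mode is such a field, and in this class it survives the perturbation. As soon as it is no longer trapped, it is a wave which is completely reflected.\\

Several ingredients come from earlier work. That transmission zeros of lossless systems are real or form conjugate pairs, so that simple real zeros are robust, is known in physics, see \cite{PoMM86} for symmetric gratings and \cite{KaGe20} for complex media. For gratings with a symmetry, Yuan, Zhang and Lu \cite{YuZL22} apply the implicit function theorem to a rescaled transmission coefficient, relying on an analyticity property which they leave unproved. Two works are closer to our approach. Bonnet-Ben Dhia, Chesnel and Pagneux \cite{BoCP18} treat the two ends of the guide differently, so that trapped modes and \emph{reflectionless} modes solve the same non-selfadjoint spectral problem. Proposition \ref{PropKernel} below is a counterpart of this idea for zero transmission. Lu and Zhou \cite{LuZh26} use the implicit function theorem to continue a simple trapped mode into fields whose incoming and outgoing amplitudes are linked by a prescribed unitary matrix. We impose a different condition, namely that both amplitudes vanish at one end. As for exponential weights, they are a classical tool \cite{Kond67,CoTh73}.\\

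The note is organized as follows. Section \ref{SecSetting} fixes the notation. In Section \ref{SecPerturb}, we write the perturbed problem in the unperturbed domain. The weighted spaces are studied in Section \ref{SecWeight}, and the existence of the zero is established in Section \ref{SecZero}. A few comments close the text. The theorem of Chesnel and Nazarov is Theorem \ref{MainThm} below.

\section{Setting}\label{SecSetting}

We adopt the framework of \cite{ChNa20}. The waveguide $\Om\subset\R^2$ is a connected open set with Lipschitz boundary. It differs from the strip $S:=\R\times(0;1)$ only in a bounded part of $\{|x|<d\}$, and we set $\omega:=\Om\cap\{|x|<d+1\}$. With $\nu$ the outward unit normal, the problem reads
\begin{equation}\label{Pb}
\begin{array}{|rcll}
\Delta u+\lambda u&=&0&\mbox{ in }\Om\\[3pt]
\partial_\nu u&=&0&\mbox{ on }\partial\Om.
\end{array}
\end{equation}
Solutions are understood in the weak sense and belong to $\mH^1$ on bounded parts of $\Om$. Let $\lambda\in(0;\pi^2)$ and $w_\pm:=e^{\pm i\sqrt{\lambda}x}$. The reflection coefficients $R_\pm$ and the transmission coefficient $T$ are defined through the usual scattering solutions
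\begin{equation}\label{Sca}
u_+=\begin{array}{|ll}
w_++R_+w_-+\dots&\mbox{for }x<-d\\
T\,w_++\dots&\mbox{for }x>d,
\end{array}\qquad
u_-=\begin{array}{|ll}
T\,w_-+\dots&\mbox{for }x<-d\\
w_-+R_-w_++\dots&\mbox{for }x>d.
\end{array}
\end{equation}
Throughout, dots denote a series of evanescent modes $e^{-|x|\sqrt{n^2\pi^2-\lambda}}\cos(n\pi y)$, $n\ge1$. Such a series has zero mean on each cross-section and is $O(e^{-|x|\sqrt{\pi^2-\lambda}})$ at infinity, together with its gradient. A trapped mode is a non zero solution in $\mL^2(\Om)$. By separation of variables, it reduces to evanescent modes for $|x|>d$.\\

We suppose that for some $\lambda^0\in(0;\pi^2)$, the solutions in $\mL^2(\Om)$ form a space of dimension one. This space is stable under conjugation, so it is spanned by a real function $u_\tr$ with $\|u_\tr\|_{\mL^2(\Om)}=1$. We write $T^0$, $u^0_\pm$ for $T$, $u_\pm$ at $\lambda=\lambda^0$. As in \cite{ChNa20}, the functions $u^0_\pm$ are made unique by the condition
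\begin{equation}\label{Ortho}
\int_\Om u_\tr\,u^0_\pm\,dxdy=0.
\end{equation}

\section{Perturbation of the geometry}\label{SecPerturb}

Let $\gamma\subset\partial\Om$ be a smooth arc and let $H\in\mathscr{C}^\infty_0(\gamma)$ be real valued. Near $\gamma$, we use as coordinates the arc length $s$ and the signed distance $n$ to $\gamma$, positive outside $\Om$. For small $\eps\in\R$, the waveguide $\Om^\eps$ is obtained by replacing $\gamma$ with the curve $n=\eps H(s)$. Its transmission coefficient is denoted by $T(\eps,\lambda)$. For a solution $v$ of (\ref{Pb}) with $\lambda=\lambda^0$, define
\[
b(v):=\int_\gamma H\,(\partial_su_\tr\,\partial_sv-\lambda^0u_\tr\,v)\,ds,
\qquad\mbox{and set}\quad
\kappa(H):=b(u_\tr),\quad \beta(H):=\big(\,\overline{b(u^0_+)},\,\overline{b(u^0_-)}\,\big).
\]

Let $\Theta:=\zeta(n)H(s)\nu(s)$, where $\zeta$ is a smooth cut-off function equal to one near zero, with support so small that $\operatorname{supp}\Theta$ meets $\partial\Om$ only inside $\gamma$. Increasing $d$ if needed, we have $\operatorname{supp}\Theta\subset\{|x|<d\}$. For small $\eps$, the map $\Phi^\eps:=\Id+\eps\Theta$ is a diffeomorphism from $\Om$ onto $\Om^\eps$, and \emph{we identify a function $u$ on $\Om^\eps$ with $u\circ\Phi^\eps$}. This changes nothing for $|x|>d$. Set
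\[
J^\eps:=\det D\Phi^\eps,\qquad M^\eps:=J^\eps(D\Phi^\eps)^{-1}(D\Phi^\eps)^{-\top},\qquad
a^\eps_\lambda(u,v):=\int_\Om M^\eps\nabla u\cdot\nabla v-\lambda J^\eps uv\,dxdy.
\]
Then $u$ solves (\ref{Pb}) in $\Om^\eps$ if and only if $a^\eps_\lambda(u,v)=0$ for all $v\in\mH^1(\Om)$ with bounded support. The coefficients $J^\eps$, $M^\eps$ are analytic in $\eps$ with values in $\mL^\infty(\Om)$. We abbreviate $a^0:=a^0_{\lambda^0}$ and, for $\eps\ne0$,
\[
b^\eps(u,v):=\frac1\eps\int_\omega(M^\eps-\Id)\nabla u\cdot\nabla v-\lambda^0(J^\eps-1)uv\,dxdy.
\]
The following statement is the classical Hadamard formula.

\begin{proposition}\label{PropHadamard}
Let $v$ solve (\ref{Pb}) in $\Om$ with $\lambda=\lambda^0$. If $u^\eps\to u_\tr$ in $\mH^1(\omega)$ as $\eps\to0$, then $b^\eps(u^\eps,v)\to b(v)$.
\end{proposition}
\begin{proof}
Put $Q:=\nabla u_\tr\cdot\nabla v-\lambda^0u_\tr v$. Differentiating $J^\eps$ and $M^\eps$ at $\eps=0$, we see that the limit is the integral over $\Om$ of
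\[
Q\div\Theta-(D\Theta+D\Theta^\top)\nabla u_\tr\cdot\nabla v
=\div\big(Q\,\Theta-(\Theta\cdot\nabla u_\tr)\nabla v-(\Theta\cdot\nabla v)\nabla u_\tr\big).
\]
This identity follows from the Helmholtz equation for $u_\tr$ and $v$, which are smooth up to $\gamma$ by elliptic regularity. Since $\partial_\nu u_\tr=\partial_\nu v=0$, the divergence theorem gives $\int_\gamma HQ\,ds=b(v)$.
\end{proof}

\section{The problem in weighted spaces}\label{SecWeight}

Fix $\delta>0$ such that $\lambda^0+\delta^2<\pi^2$ and introduce the \emph{real} Hilbert spaces
\[
\mW_\pm:=\{u:\Om\to\R\,|\,e^{\pm\delta x}u\in\mH^1(\Om)\},\qquad\|u\|_\pm:=\|e^{\pm\delta x}u\|_{\mH^1(\Om)}.
\]
The form $a^\eps_\lambda$ is bounded on $\mW_+\times\mW_-$. It defines an operator $A(\eps,\lambda):\mW_+\to\mW_-^\ast$, analytic in $(\eps,\lambda)$, by $\langle A(\eps,\lambda)u,v\rangle=a^\eps_\lambda(u,v)$. Functions with bounded support are dense in $\mW_\pm$. Hence the kernel of $A(\eps,\lambda)$ (resp.\ of its adjoint) consists of the solutions of (\ref{Pb}) in $\Om^\eps$ which lie in $\mW_+$ (resp.\ $\mW_-$). From now on $\lambda\in(0;\pi^2-\delta^2)$, so that real trapped modes belong to $\mW_+\cap\mW_-$.

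\begin{proposition}\label{PropKernel}
If $T(\eps,\lambda)\ne0$, then every non zero solution of (\ref{Pb}) in $\Om^\eps$ which lies in $\mW_+$ or in $\mW_-$ is a trapped mode.
\end{proposition}
\begin{proof}
Let $u\in\mW_+$ be a solution and separate variables for $|x|>d$. The weight excludes the plane waves for $x>d$. It also excludes the growing modes at both ends, because $\sqrt{\pi^2-\lambda}>\delta$. Thus $u$ is evanescent for $x>d$, while $u=c\,w_++\overline{c}\,w_-+\dots$ for $x<-d$, with $c\in\Cplx$. Let $u_-$ be the scattering solution (\ref{Sca}) in $\Om^\eps$. By Green's formula, $\int_0^1(u_-\partial_xu-u\,\partial_xu_-)\,dy$ takes the same value at $x=-L$ and at $x=L$ for all $L>d$. Letting $L\to+\infty$ yields
\[
2i\sqrt{\lambda}\,c\,T(\eps,\lambda)=0.
\]
Hence $c=0$ and $u\in\mL^2$. For $u\in\mW_-$, exchange the two ends and use $u_+$.
\end{proof}

Set $A^0:=A(0,\lambda^0)$ and $\mX:=\{\varphi\in\mW_+\,|\,\int_\Om\varphi\,u_\tr\,dxdy=0\}$. Since $u_\tr\in\mW_+\cap\mW_-$, the subspace $\mX$ is closed and $\mW_+=\R u_\tr\oplus\mX$.

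\begin{proposition}\label{PropRange}
If $T^0\ne0$, then $A^0$ is an isomorphism from $\mX$ onto $\{f\in\mW_-^\ast\,|\,\langle f,u_\tr\rangle=0\}$.
\end{proposition}
\begin{proof}
By Proposition \ref{PropKernel}, the kernels of $A^0$ and of its adjoint are both equal to $\R u_\tr$. So we only have to check that the range is closed. This is standard in Kondratiev's theory \cite{Kond67}, and we include the argument. It rests on the estimate
\begin{equation}\label{Apriori}
\|u\|_+\le C\,N(u)\quad\forall u\in\mW_+,\qquad\mbox{where }N(u):=\|A^0u\|_{\mW_-^\ast}+\|u\|_{\mL^2(\omega)}.
\end{equation}
In the strip $S$, the Fourier transform in $x$ and the cosine series in $y$ turn $e^{\delta x}(-\Delta-\lambda^0)e^{-\delta x}$ into multiplication by
\[
(\xi+i\delta)^2+n^2\pi^2-\lambda^0,\qquad\xi\in\R,\ n=0,1,2,\dots
\]
This number is real only for $\xi=0$, where it equals $n^2\pi^2-\delta^2-\lambda^0\ne0$. Its modulus is therefore bounded below by a positive multiple of $1+\xi^2+n^2\pi^2$, so the analogue of $A^0$ in $S$ is an isomorphism. Take a smooth function $\chi(x)$ equal to $0$ for $|x|\le d$ and to $1$ for $|x|\ge d+1$. For $u\in\mW_+$ and a test function $v$ on $S$, we have
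\[
\int_S\nabla(\chi u)\cdot\nabla v-\lambda^0\chi uv\,dxdy=a^0(u,\chi v)+\int_\omega u\,(2\chi'\partial_xv+\chi''v)\,dxdy.
\]
It follows that $\|\chi u\|_+\le C\,N(u)$, and so $\|e^{\delta x}u\|_{\mL^2(\Om)}\le C\,N(u)$. We then get (\ref{Apriori}) from the identity
\[
\|u\|_+^2=a^0(u,e^{2\delta x}u)+(1+\delta^2+\lambda^0)\,\|e^{\delta x}u\|^2_{\mL^2(\Om)},
\]
because $\|e^{2\delta x}u\|_-=\|u\|_+$.

Now suppose that $\varphi_k\in\mX$, $\|\varphi_k\|_+=1$ and $A^0\varphi_k\to0$. A subsequence converges in $\mL^2(\omega)$ by Rellich's theorem, hence in $\mW_+$ by (\ref{Apriori}). Its limit is a unit vector of $\mX\cap\ker A^0=\{0\}$, which is absurd. Thus $A^0$ is bounded below on $\mX$ and its range is closed.
\end{proof}

\section{Exact zero transmission}\label{SecZero}

We use the analytic implicit function theorem in the following form (see e.g.\ \cite[Chap.~4]{BuTo03}). Let $Y$, $Z$ be real Banach spaces and let $F$ be an analytic map from a neighbourhood of $(0,y_0)\in\R\times Y$ to $Z$. If $F(0,y_0)=0$ and $\partial_yF(0,y_0)$ is an isomorphism, then near $(0,y_0)$ the zero set of $F$ is the graph of an analytic function $\eps\mapsto y(\eps)$.

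\begin{theorem}\label{MainThm}
Suppose that $T^0\ne0$ and $\beta(H)\ne0$. Then there exist $\eps_0>0$ and an analytic function $\mu:[-\eps_0;\eps_0]\to\R$ such that
\[
T\big(\eps,\lambda^0+\eps\kappa(H)+\eps^2\mu(\eps)\big)=0\qquad\mbox{for }0<|\eps|\le\eps_0.
\]
\end{theorem}
\begin{proof}
We first continue $u_\tr$ as a solution in $\mW_+$, and then show that it does not stay trapped.

For $(\lambda,\varphi)\in\R\times\mX$, set $F(\eps,\lambda,\varphi):=A(\eps,\lambda)(u_\tr+\varphi)\in\mW_-^\ast$. This map vanishes at $(0,\lambda^0,0)$, where its differential with respect to $(\lambda,\varphi)$ is
\[
(m,\psi)\mapsto A^0\psi-m\,g,\qquad\mbox{with }\langle g,v\rangle:=\int_\Om u_\tr\,v\,dxdy.
\]
As $\langle g,u_\tr\rangle=1$, Proposition \ref{PropRange} shows that this differential is an isomorphism. We obtain a real number $\Lambda(\eps)$ and a non zero function $u^\eps\in u_\tr+\mX$, both analytic in $\eps$ near zero, such that
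\begin{equation}\label{Branch}
A(\eps,\Lambda(\eps))\,u^\eps=0,\qquad\Lambda(0)=\lambda^0,\qquad u^\eps|_{\eps=0}=u_\tr.
\end{equation}

Let $v=u_\tr$. Since $u^\eps\in\mW_+$ and $v\in\mW_-$, each of these functions can be used to test the equation of the other:
\begin{equation}\label{TwoEq}
a^\eps_{\Lambda(\eps)}(u^\eps,v)=0,\qquad a^0(u^\eps,v)=0.
\end{equation}
Subtracting and dividing by $\eps$, we find
\begin{equation}\label{Key}
\frac{\Lambda(\eps)-\lambda^0}{\eps}\int_\Om J^\eps u^\eps v\,dxdy=b^\eps(u^\eps,v).
\end{equation}
By Proposition \ref{PropHadamard}, the limit $\eps\to0$ gives $\Lambda'(0)=\kappa(H)$. Therefore $\Lambda(\eps)=\lambda^0+\eps\kappa(H)+\eps^2\mu(\eps)$ with $\mu$ real and analytic.

Suppose now that $T(\eps,\Lambda(\eps))\ne0$ along a sequence of non zero $\eps$ tending to zero. For these $\eps$, Proposition \ref{PropKernel} says that $u^\eps$ is a trapped mode, so it decays exponentially at both ends. By truncation at infinity, (\ref{TwoEq}) and (\ref{Key}) then hold for $v=u^0_\pm$ as well. Let $\tilde v$ be this function $v$ with its plane waves removed for $|x|>d$, so that $e^{-\delta x}\tilde v\in\mL^2(\Om)$. Trapped modes have zero mean on the cross-sections located in $|x|>d$, and $u^\eps\to u_\tr$ in $\mW_+$. Hence, along the sequence,
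\[
\int_\Om J^\eps u^\eps v\,dxdy=\int_\Om J^\eps u^\eps\tilde v\,dxdy\ \longrightarrow\ \int_\Om u_\tr\,\tilde v\,dxdy=\int_\Om u_\tr\,v\,dxdy=0,
\]
where the last equality is (\ref{Ortho}). Passing to the limit in (\ref{Key}), we get $b(u^0_+)=b(u^0_-)=0$. This contradicts $\beta(H)\ne0$.
\end{proof}

\begin{remark}
Theorem \ref{MainThm} contains \cite[Theorem 5.1]{ChNa20}. The condition $\beta(H)\ne0$ is not repeated in that statement, but it is the hypothesis of the expansion on which it rests, see \cite[Theorem 3.1]{ChNa20}. It is written there as $\kappa(H)\alpha\ne\beta(H)$, with $\alpha=\int_\Om u_\tr\,(\overline{u^0_+},\overline{u^0_-})\,dxdy$, and $\alpha=0$ by (\ref{Ortho}). The proof in \cite{ChNa20} also supposes that the first evanescent mode is present in $u_\tr$ (the condition $K\ne0$). This is not needed here.
\end{remark}

The proof of the theorem is complete. With a few more lines, the curve (\ref{Branch}), whose construction only requires $T^0\ne0$, gives uniqueness of the zero and covers the degenerate case $\beta(H)=0$.

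\begin{proposition}\label{PropMore}
Suppose only that $T^0\ne0$.\\
i) For $(\eps,\lambda)$ close to $(0,\lambda^0)$, the equality $T(\eps,\lambda)=0$ implies $\lambda=\Lambda(\eps)$.\\
ii) Either $\Om^\eps$ supports a trapped mode at $\Lambda(\eps)$ for all small $\eps$, or $T(\eps,\Lambda(\eps))=0$ for all small $\eps\ne0$.
\end{proposition}
\begin{proof}
$i)$ If $T(\eps,\lambda)=0$, the real or the imaginary part of $u_+$ is a non zero element $t\,u_\tr+\varphi$ of $\ker A(\eps,\lambda)$, with $t\in\R$ and $\varphi\in\mX$. By Proposition \ref{PropRange} and continuity, $A(\eps,\lambda)$ is uniformly bounded below on $\mX$ near $(0,\lambda^0)$. Thus $\|\varphi\|_+\le C|t|\,\|A(\eps,\lambda)u_\tr\|_{\mW_-^\ast}$, which shows that $t\ne0$ and that $\varphi/t$ is small. Since $F(\eps,\lambda,\varphi/t)=0$, the implicit function theorem forces $\lambda=\Lambda(\eps)$.

$ii)$ By the expansion in the proof of Proposition \ref{PropKernel}, $u^\eps$ is trapped exactly when $x\mapsto\int_0^1u^\eps(x,y)\,dy$ is zero on $(-d-1;-d)$. This element of $\mL^2(-d-1;-d)$ is analytic in $\eps$. So it vanishes either for all small $\eps$ or for no small $\eps\ne0$. In the second case, Proposition \ref{PropKernel} gives $T(\eps,\Lambda(\eps))=0$.
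\end{proof}

\begin{remark}
Some condition on $H$ is necessary in Theorem \ref{MainThm}. For $H=0$ we have $\Lambda\equiv\lambda^0$, so by item i) and $T^0\ne0$, the transmission coefficient has no zero near $\lambda^0$.
\end{remark}

\section{Concluding remarks}

The proof provides the interpretation which was left open in \cite[Remark 4.1]{ChNa20}. A field which is not transmitted is a field which decays at one end of the guide. This property is preserved by complex conjugation, that is by time reversal. The problem can therefore be posed in real spaces, where one real parameter, the frequency, compensates for a cokernel of dimension one. A field which is not reflected is a multiple of $w_+$ at both ends, up to evanescent terms. Conjugation destroys this property, which is why the argument says nothing about the zeros of $R_\pm$.

The particular form of $\Theta$ served only in Proposition \ref{PropHadamard}. Hence (\ref{Branch}) and Proposition \ref{PropMore} hold for any smooth compactly supported vector field, for instance one which translates an obstacle as in the first numerical experiment of \cite{ChNa20}. If $T^0=0$ or if $\lambda^0$ is a multiple eigenvalue, the kernel of $A^0$ has dimension at least two. These cases are excluded in \cite{ChNa20} and we have not treated them.

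\begin{thebibliography}{99}

\bibitem{AsPV00} A.~Aslanyan, L.~Parnovski, and D.~Vassiliev. Complex resonances in acoustic waveguides. \emph{Quart. J. Mech. Appl. Math.}, 53(3):429--447, 2000.

\bibitem{BoCP18} A.-S. Bonnet-Ben Dhia, L.~Chesnel, and V.~Pagneux. Trapped modes and reflectionless modes as eigenfunctions of the same spectral problem. \emph{Proc. R. Soc. A}, 474:20180050, 2018. arXiv:1801.08703.

\bibitem{BuTo03} B.~Buffoni and J.~Toland. \emph{Analytic Theory of Global Bifurcation}. Princeton University Press, 2003.

\bibitem{ChNa18} L.~Chesnel and S.A. Nazarov. Non reflection and perfect reflection via Fano resonance in waveguides. \emph{Commun. Math. Sci.}, 16(7):1779--1800, 2018.

\bibitem{ChNa20} L.~Chesnel and S.A. Nazarov. Exact zero transmission during the Fano resonance phenomenon in non symmetric waveguides. arXiv:1907.08439, 2019.

\bibitem{CoTh73} J.-M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Commun. Math. Phys.}, 34:251--270, 1973.

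\bibitem{Fano61} U.~Fano. Effects of configuration interaction on intensities and phase shifts. \emph{Phys. Rev.}, 124:1866--1878, 1961.

\bibitem{KaGe20} Y.~Kang and A.Z. Genack. Transmission zeros and ultrasensitive detection in complex systems. arXiv:2012.10402, 2020.

\bibitem{Kond67} V.A. Kondratiev. Boundary value problems for elliptic equations in domains with conical or angular points. \emph{Trans. Moscow Math. Soc.}, 16:227--313, 1967.

\bibitem{Lee99} H.-W. Lee. Generic transmission zeros and in-phase resonances in time-reversal symmetric single channel transport. \emph{Phys. Rev. Lett.}, 82:2358--2361, 1999.

\bibitem{LuZh26} Y.Y. Lu and J.~Zhou. Local robustness of bound states in the continuum through scattering-matrix eigenvector continuation. arXiv:2603.08489, 2026.

\bibitem{PoMM86} E.~Popov, L.~Mashev, and D.~Maystre. Theoretical study of the anomalies of coated dielectric gratings. \emph{Optica Acta}, 33(5):607--619, 1986.

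\bibitem{ShTu12} S.P. Shipman and H.~Tu. Total resonant transmission and reflection by periodic structures. \emph{SIAM J. Appl. Math.}, 72(1):216--239, 2012.

\bibitem{YuZL22} L.~Yuan, M.~Zhang, and Y.Y. Lu. Real transmission and reflection zeros of periodic structures with a bound state in the continuum. arXiv:2205.03771, 2022.

\end{thebibliography}

\end{document}
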